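\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Zero-Dimensional Spectrum for All Frequency Vectors]{Zero-Dimensional Spectrum for Multi-Frequency Schr\"odinger Operators with Arbitrary Frequencies}
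\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every minimal translation of a torus, of any dimension, has a natural coding that satisfies the Boshernitzan criterion and for which all non-constant locally constant sampling functions yield spectra of Hausdorff dimension zero. Consequently, every quasi-periodic potential is a uniform limit of finitely valued ones with zero-dimensional Cantor spectrum, and we determine exactly which Hausdorff measures can be made to vanish. Chaika, Damanik, Fillman and Gohlke had obtained zero Lebesgue measure for almost every translation of the two-torus. We also show that a generic bounded potential has spectrum of zero Lebesgue measure, which answers a question of Avila and Damanik.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about how thin the spectrum of a discrete Schr\"odinger operator can be made by a uniformly small change of a quasi-periodic potential, when neither the number of frequencies nor their arithmetic nature is restricted.

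For a bounded $V:\Z\to\R$, let $H_V$ act in $\ell^2(\Z)$ by
$$
[H_V\psi](n)=\psi(n+1)+\psi(n-1)+V(n)\psi(n).
$$
Let $d\in\N$, and call $\alpha\in\TT^d=\R^d/\Z^d$ \emph{minimal} if the translation $R_\alpha\omega=\omega+\alpha$ is minimal. A bounded measurable $g:\TT^d\to\R$ gives rise to the potentials $V(n)=g(\omega+n\alpha)$. For Lebesgue almost every $\omega$, the resulting operators share the same spectrum, which we denote by $\Sigma_{\alpha,g}$.

For generic continuous $g$ this set is a Cantor set \cite{ABD}, although its measure is unknown. For analytic $g$ and $d\ge2$ it can be an interval \cite{GSV}. Results on zero measure that apply near every continuous function are phrased in the following terms, which come from \cite{CDFG}.

\begin{defin}
We write $\mathcal{E}(\TT^d)$ for the set of \emph{elementary} functions, that is, real measurable functions on $\TT^d$ with finite range. A family of elementary functions is \emph{ample} if each member of $C(\TT^d)$ is an $L^\infty$-limit of functions from the family.
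\end{defin}

Damanik and Lenz \cite{DL06a,DL06b} showed that for $d=1$ and irrational $\alpha$, the elementary $g$ for which $\Sigma_{\alpha,g}$ is a Cantor set of zero Lebesgue measure form an ample family. Chaika, Damanik, Fillman and Gohlke \cite{CDFG} proved the same for $d=2$ and a non-explicit full measure set of $\alpha$. They used the codings that \cite{BST,FN} derive from continued fraction algorithms, and that approach needs a negative second Lyapunov exponent for the algorithm. They asked about $d>2$ and conjectured that suitable codings exist for almost every $\alpha\in\TT^3$. To our knowledge, theirs is the strongest result available so far for $d\ge 2$.

We remove the restrictions on $d$ and $\alpha$, and we replace zero Lebesgue measure by an optimal condition. A \emph{gauge} is a non-decreasing function $h:(0,1)\to(0,\infty)$ with $h(0+)=0$, and $\calH^h$ is the associated Hausdorff measure. The relevant condition is
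\begin{equation}\label{e.gauge}
\liminf_{t\downarrow0}\,h(t)\log(1/t)=0.
\end{equation}

\begin{thm}\label{t.main}
Let $d\in\N$, let $\alpha\in\TT^d$ be minimal, and let $h$ be a gauge.

{\rm(a)} If \eqref{e.gauge} holds, then the following family is ample: all $g\in\mathcal{E}(\TT^d)$ such that, for every $\lambda\in\R\setminus\{0\}$, the set $\Sigma_{\alpha,\lambda g}$ is a Cantor set of Hausdorff dimension zero with $\calH^h(\Sigma_{\alpha,\lambda g})=0$.

{\rm(b)} If \eqref{e.gauge} fails, then $\calH^h(\Sigma_{\alpha,g})>0$ for every bounded measurable $g$.
\end{thm}

Part (b) is a direct consequence of a theorem of Craig and Simon \cite{CS}, and it shows that (a) is sharp. Part (a) comes from the next result, whose terminology is recalled in Section~\ref{s.prelim}.

\begin{thm}\label{t.coding}
Let $d\in\N$, let $\alpha\in\TT^d$ be minimal, and let $h$ be a gauge obeying \eqref{e.gauge}. Then $(\TT^d,R_\alpha)$ has a minimal natural coding $X\subseteq\{0,1\}^\Z$ that satisfies the Boshernitzan criterion and has $\calH^h(\Sigma_{X,f})=0$ for every non-constant locally constant $f:X\to\R$.
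\end{thm}

If we do not insist on finitely many values, then zero Lebesgue measure can be reached from any bounded potential. Here \emph{generic} refers to a dense $G_\delta$ set, and all functions are real-valued.

\begin{thm}\label{t.generic}
{\rm(a)} For generic $V\in\ell^\infty(\Z)$, we have $\Leb(\sigma(H_V))=0$.

{\rm(b)} Let $\tau$ be an invertible ergodic transformation of a non-atomic standard probability space $(\Omega,\mu)$. For generic $g\in L^\infty(\Omega,\mu)$, the almost sure spectrum associated with the potentials $g(\tau^n\omega)$ has zero Lebesgue measure.

{\rm(c)} The same conclusion holds for generic $g\in C(\Omega)$ if $\tau$ is a minimal homeomorphism of a Cantor set $\Omega$.
\end{thm}

\begin{rem}
(a) Theorem~\ref{t.coding} proves the conjecture in \cite[Section~6]{CDFG}, in all dimensions and with no exceptional frequencies. Natural codings are understood in the sense of \cite{CDFG}, which is weaker than that of \cite{BST}. No continued fraction algorithm is used.

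(b) The functions produced for Theorem~\ref{t.main} are locally constant off a closed null set, and hence Riemann integrable.

(c) Zero-dimensional spectra and the sharpness of the Craig--Simon bound are known for limit-periodic operators \cite{A,GK} and for the almost Mathieu operator with suitable Liouville frequencies \cite{LS,ALSZ}. Those proofs rest on very good periodic approximation, which a general $\alpha$ does not provide.

(d) Avila and Damanik \cite{AD} proved that the essential spectrum of a generic bounded potential is a Cantor set and asked whether it has zero measure. Theorem~\ref{t.generic}(a) says that it does. Part (c) may be compared with the minimal aperiodic subshifts with positive measure spectrum found in \cite{ADZ}.

(e) We borrow several ideas. Concatenating long stretches, each hyperbolic on part of the energy axis, is due to Avila \cite{A}. Non-commutation was used to produce hyperbolicity in \cite{EFGL,FGH}. Lemma~\ref{l.spread} is an elementary relative of the non-stationary Furstenberg theorem \cite{GoK}, which serves a similar purpose in \cite{AD}. We verify the Boshernitzan criterion by counting two-letter words, as in \cite[Section~3]{CDFG}. Section~\ref{s.generic} uses one step of multi-scale analysis in the style of \cite{FS}, and a family of grids in the spirit of \cite{EK}.

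(f) We do not settle the case of continuous sampling functions on $\TT^d$; see Section~\ref{s.disc}.
\end{rem}

Section~\ref{s.prelim} contains background, and Section~\ref{s.growth} contains three lemmas on matrix products. In Section~\ref{s.stages} we construct hierarchies of words adapted to $R_\alpha$, from which Theorems~\ref{t.main} and~\ref{t.coding} are deduced in Section~\ref{s.proof}. Section~\ref{s.generic}, which relies only on Sections~\ref{s.prelim} and~\ref{s.growth}, proves Theorem~\ref{t.generic}. We close with a discussion of the continuous case.

\section{Preliminaries}\label{s.prelim}

\subsection{Subshifts and Natural Codings}

Let $S$ be the left shift on $\{0,1\}^\Z$. For a subshift $X$, let $L(X)$ be the set of finite words that occur in its elements. A minimal subshift satisfies the \emph{Boshernitzan criterion} if there are an invariant probability measure, a constant $C>0$, and infinitely many $n$ for which all cylinder sets of words of length $n$ in $L(X)$ have measure greater than $C/n$.

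Suppose that $\calF_0,\calF_1$ cover $\TT^d$ and intersect in a null set, and that each of them has a null boundary and an interior that is dense in it. For a word $u=u_0\cdots u_n$, put
$$
\calF_u^\circ=\bigcap_{k=0}^nR_\alpha^{-k}\operatorname{int}\calF_{u_k}.
$$
As in \cite{CDFG}, $X$ is a \emph{natural coding} of $(\TT^d,R_\alpha)$ if, for some such pair of sets, $L(X)=\{u:\calF_u^\circ\neq\emptyset\}$ and $\bigcap_n\overline{\calF^\circ_{x_0\cdots x_n}}$ is a singleton for each $x\in X$.

If $X$ is minimal and $f:X\to\R$ is locally constant, then the potentials $V_x(n)=f(S^nx)$, $x\in X$, all have the same spectrum $\Sigma_{X,f}$. Like every almost sure spectrum of an ergodic family, this compact set has no isolated points. We refer to \cite{DF} for these and other standard facts.

\subsection{Solutions and Finite-Volume Eigenvalues}

For a real string $F=F_1\cdots F_n$, the \emph{transfer matrix} at energy $E$ is
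$$
T_E(F)=A(E-F_n)\cdots A(E-F_1),\qquad A(t)=\begin{pmatrix}t&-1\\1&0\end{pmatrix}.
$$
A \emph{solution} is a real sequence $u\not\equiv0$ with $H_Vu=Eu$ pointwise. We write $U(n)=(u(n),u(n-1))^\top$, so that $U(n+1)=A(E-V(n))U(n)$. The restriction of $H_V$ to a finite interval $I\subset\Z$ is denoted by $H_{V,I}$.

\begin{lem}\label{l.basic}
Let $V$ be bounded.

{\rm(a)} For $E$ in a dense subset of $\sigma(H_V)$ and any $L\ge1$, there are a solution $u$ and a site $n_0$ such that $\|U(n_0)\|=1$ and $\|U(n)\|\le2$ for $|n-n_0|\le L$.

{\rm(b)} If $u$ is a solution and $[p,p')\subseteq I$, then
$$
\dist(E,\sigma(H_{V,I}))\,\|u\chi_{[p,p')}\|\le\|U(p)\|+\|U(p')\|.
$$

{\rm(c)} Suppose $|E-V|\le K$, and let $m$ and $M$ be the minimum and maximum of $\|U(n)\|$ over $p\le n\le p'$ for a solution $u$. Then every substring $F$ of $V|_{[p,p')}$ obeys
$$
\|T_E(F)\|\le\bigl(1+(K+1)(p'-p)\bigr)(M/m)^2.
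$$
\end{lem}

\begin{proof}
(a) By Schnol's theorem, a polynomially bounded solution exists for a dense set of $E\in\sigma(H_V)$. Let $n_0$ maximize $2^{-|n|/L}\|U(n)\|$, and normalize.

(b) The vector $(H_V-E)(u\chi_{[p,p')})$ is supported on $p-1,p,p'-1,p'$, where it takes the values $u(p),-u(p-1),-u(p'),u(p'-1)$ (added if two sites coincide). Restrict it to $I$ and use the spectral theorem.

(c) Normalize so that $m=1$. Let $B(n)\in\SL$ have the columns $U(n)$ and $U(n)^\perp/\|U(n)\|^2$. Then $\|B(n)^{\pm1}\|\le M$. The matrix $B(n+1)^{-1}A(E-V(n))B(n)$ is upper triangular with ones on the diagonal, and its remaining entry has modulus at most $K+1$. Multiplying these matrices gives the bound.
\end{proof}

\section{Growth of Transfer Matrices}\label{s.growth}

Call $M_1,\dots,M_J\in\SL$ \emph{spreading} if there is no $w\in\C^2\setminus\{0\}$ for which $M_1w,\dots,M_Jw$ are all parallel. The first lemma says that the freedom to choose among such matrices forces growth, whatever is inserted between them.

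\begin{lem}\label{l.spread}
Let $M_1,\dots,M_J$ be spreading and let $\Gamma>0$. There is $m\in\N$ such that for all $C_1,\dots,C_m\in\SL$ and $v\in\R^2$, one can choose $j_1,\dots,j_m$ with
$$
\|C_mM_{j_m}\cdots C_1M_{j_1}v\|\ge\Gamma\|v\|.
$$
\end{lem}

\begin{proof}
Any real positive semidefinite $2\times2$ matrix can be written as $Q=aa^\top+bb^\top$. With $w=a+ib$, we have $\tr Q=\|w\|^2$ and $\det Q=(a\wedge b)^2$, where $\wedge$ denotes the determinant of two vectors. Put $\Phi(Q)=J^{-1}\sum_jM_jQM_j^\top$ and $M_jw=a_j+ib_j$. Since $a_j\wedge b_j=a\wedge b$, the Pl\"ucker relation gives
$$
(a_j\wedge a_l)^2+(a_j\wedge b_l)^2+(b_j\wedge a_l)^2+(b_j\wedge b_l)^2=2\det Q+|M_jw\wedge M_lw|^2.
$$
Summing over $j,l$ and using the Cauchy--Binet formula, we find
$$
\det\Phi(Q)=\det Q+\frac1{2J^2}\sum_{j,l}|M_jw\wedge M_lw|^2\ge\det Q+\kappa(\tr Q)^2.
$$
Here $\kappa>0$, by the spreading property and compactness of the unit sphere in $\C^2$.

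Let $\|v\|=1$, $Q_0=vv^\top$, and $Q_i=C_i\Phi(Q_{i-1})C_i^\top$. Since $(\tr Q)^2\ge4\det Q$, we obtain $\det Q_m\ge\kappa(1+4\kappa)^{m-1}$. Hence $\tr Q_m\ge\Gamma^2$ once $m$ is large in terms of $\kappa$ and $\Gamma$. But $\tr Q_m$ is the average of $\|C_mM_{j_m}\cdots C_1M_{j_1}v\|^2$ over all choices of indices.
\end{proof}

Growth obtained in this way survives perturbations of a size that does not depend on the length of the product.

\begin{lem}\label{l.stable}
Let $K\ge4$, and let $P_i,P_i'\in\SL$ satisfy $\|P_i\|\le K$ and $\|P_i-P_i'\|\le1/K$ for $1\le i\le\nu$. Suppose that $v_0\ne0$ and that the vectors $v_i=P_iv_{i-1}$ obey $\|v_i\|\ge4\|v_{i-1}\|$. Then $\|P'_\nu\cdots P'_1\|\ge2^\nu$.
\end{lem}

\begin{proof}
Put $e_i=v_i/\|v_i\|$. If $w$ is a unit vector with $|w\wedge e_{i-1}|\le1/K$, then
$$
\|P_i'w\|\ge4\sqrt{1-K^{-2}}-1-\frac1K\ge2,\qquad|P_i'w\wedge e_i|\le\frac1{4K}+\frac1K.
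$$
So the unit vector in the direction of $P_i'w$ satisfies the same hypothesis with respect to $e_i$. Start from $w=e_0$ and iterate.
\end{proof}

\begin{lem}\label{l.strings}
Let $F\ne F'$ be real strings of the same length $n$, and put $P=T_E(F)$, $P'=T_E(F')$. The matrices $PP,PP',P'P,P'P'$ are spreading for all but at most $12n$ values of $E$.
\end{lem}

\begin{proof}
Let $\beta(w)=Pw\wedge P'w$. If the four matrices are not spreading, then the binary quadratic forms $\beta$ and $\beta\circ P$ have a common non-trivial complex zero. Their resultant is a polynomial in $E$ of degree at most $12n$. It therefore suffices to rule out a common zero when $E$ is large.

Suppose $\beta(w)=0$ and $w\neq0$. Let $u,u'$ be the complex sequences on $[0,n+1]$ that solve the eigenvalue equations for $F,F'$ with $(u(1),u(0))^\top=(u'(1),u'(0))^\top=w$. Their Wronskian vanishes at both ends, so
\begin{equation}\label{e.wronsk}
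\sum_{k=1}^n(F_k-F'_k)\,u(k)u'(k)=0.
\end{equation}
If $|u(1)|\ge|u(0)|$, then both $u(k)$ and $u'(k)$ are of the form $u(1)E^{k-1}(1+O(1/E))$, uniformly in $w$. For large $E$, the last $k$ with $F_k\neq F_k'$ then dominates the sum in \eqref{e.wronsk}, which is impossible. Thus $|u(1)|<|u(0)|$. Rescaling $u'$ so that it agrees with $u$ at $n$ and $n+1$, and arguing from the right, we get $|u(n)|<|u(n+1)|$ in the same way.

So for any non-trivial zero $w$ of $\beta$, the first component of $w$ is smaller in modulus than the second, while the opposite is true for $Pw$. Hence $Pw$ is not a zero of $\beta$.
\end{proof}

\section{Hierarchies of Words Over a Torus Translation}\label{s.stages}

Fix a minimal $\alpha\in\TT^d$, a lift of it to $\R^d$, and a gauge $h$ obeying \eqref{e.gauge}. We use the maximum norm $|\cdot|$ on $\R^d$ and write $\|\omega\|$ for the induced distance from $\omega\in\TT^d$ to $0$. Consider the lattice
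$$
\Lambda=\{(n,n\alpha+m):n\in\Z,\ m\in\Z^d\}\subset\R^{d+1}.
$$
For $a=(n,y)\in\Lambda$, we call $\ell(a)=n$ the \emph{length} and $\Delta(a)=y$ the \emph{displacement} of $a$. By minimality, $\Delta(\Lambda)$ is dense in $\R^d$. The \emph{width} of a finite sequence in $\Lambda$ is the maximum of $|\Delta|$ over its partial sums. Set $q=2d+3$.

\subsection{Alphabets}

The following lemma takes the place of a continued fraction algorithm.

\begin{lem}\label{l.alphabet}
Let $r>0$. For every sufficiently large $N\in\N$, there are a set $\calA\subset\Lambda$ with $q$ elements and a number $D$ with the following properties.

{\rm(i)} $\calA$ generates $\Lambda$, and each $a\in\calA$ has $N\le\ell(a)\le2N$ and $|\Delta(a)|\le r/(16q^3)$.

{\rm(ii)} Each $v\in\Lambda$ with $\ell(v)\ge D$ and $|\Delta(v)|\le r/8$ is the sum of a sequence in $\calA$ of width at most $r/4$, in which every ordered pair from $\calA$ appears consecutively at least $\ell(v)/(10q^2N)$ times.
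\end{lem}

\begin{proof}
Put $s=r/(16q^3)$. The elements of $\Lambda$ with $|\Delta|\le s/(2d+2)$ span $\R^{d+1}$. Otherwise they would generate a group of rank at most $d$ whose image under $\Delta$ is dense in $\R^d$, whereas a subgroup of $\R^d$ with $d$ generators is discrete or lies in a hyperplane. Pick $d+1$ independent elements of this kind. By the Hermite normal form, $\Lambda$ has a basis $b_0,\dots,b_d$ consisting of linear combinations of them with coefficients in $[0,1]$. Thus $|\Delta(b_j)|\le s/2$. Choose $C$ so that every $v=\sum m_jb_j$ obeys
$$
\textstyle\sum_j|m_j|\le C(|\ell(v)|+|\Delta(v)|).
$$

The orbit of $0$ visits any neighborhood of $0$ with bounded gaps. So for all large $N$ we have $|\ell(b_j)|\le N/4$, and there is $w\in\Lambda$ with $5N/4\le\ell(w)\le7N/4$ and $|\Delta(w)|\le\min\{s/2,1/(4C)\}$. Then
$$
\calA=\{w\}\cup\{w\pm b_j:0\le j\le d\}
$$
satisfies (i). Let $z$ be the sequence of $2q^2$ letters obtained by listing all ordered pairs from $\calA$. Each letter occurs equally often in $z$, so the sum of $z$ is $2q^2w$.

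Given $v$ as in (ii), put $t=\lfloor\ell(v)/\ell(w)\rfloor$ and write $v-tw=\sum m_jb_j$. If $D$ is large, then
$$
\textstyle\sum_j|m_j|\le C(2N+r)+t/4\le t/2.
$$
Write $t-\sum|m_j|=2q^2p+p'$ with $0\le p'<2q^2$. Then $v$ is the sum of $p$ copies of $z$, $p'$ copies of $w$, and $|m_j|$ copies of $w+\operatorname{sgn}(m_j)b_j$ for each $j$. For large $D$ we have $p\ge\ell(v)/(10q^2N)$, which gives the required number of pairs.

It remains to order these pieces, which are of at most $d+3$ kinds. If a kind has $c$ copies, schedule them at the times $1/c,2/c,\dots,1$, and break ties arbitrarily. After a piece with time $\theta$ has been placed, between $\theta c-1$ and $\theta c$ copies of that kind have been used, and this holds for every kind. The current sum therefore differs from $\theta v$ by at most one piece of each kind. Allowing for one more, incomplete, piece, we see that the width is at most $r/8+(d+4)2q^2s\le r/4$.
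\end{proof}

\subsection{Stages and Refinements}

\begin{defin}
A \emph{stage} $(r,N,\calA,W)$ consists of a number $r\in(0,1/10]$, an integer $N\geq 2$ and a set $\calA$ as in Lemma~\ref{l.alphabet}, and a word $W(a)\in\{0,1\}^{\ell(a)}$ for each $a\in\calA$. We extend $W$ to sequences in $\calA$ by concatenation.

A stage $(r',N',\calA',W')$ \emph{refines} $(r,N,\calA,W)$ if $r'\le r/2$ and, for each $a'\in\calA'$, we have $W'(a')=W(\pi(a'))$ for a sequence $\pi(a')$ in $\calA$ with sum $a'$ and width at most $r/2$.
\end{defin}

To a stage we attach the set $Z$ of all $(x,\omega)\in\{0,1\}^\Z\times\TT^d$ for which there are integers $t_i$ and letters $a_i\in\calA$, $i\in\Z$, with
$$
t_{i+1}-t_i=\ell(a_i),\qquad x|_{[t_i,t_{i+1})}=W(a_i),\qquad\|\omega+t_i\alpha\|\le r.
$$
This set is compact and invariant under $S\times R_\alpha$. It is non-empty, because Lemma~\ref{l.alphabet} provides arbitrarily long sequences of width at most $r/4$. The set $Z'$ attached to a refinement is contained in $Z$, since $r'+r/2\le r$.

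Our two kinds of refinement are built on a common skeleton. Given a stage, choose $0<\rho\le r/32$ so small that any two visits of an orbit to the cube $Y=\{\|\omega\|\le\rho\}$ are at least $D+8N$ apart. By minimality, consecutive visits are at most some $D'$ apart. If $t<t'$ are consecutive visits, we call $[t,t')$ a \emph{gap}. For each gap length $n$, there is a unique $v_n\in\Lambda$ with $\ell(v_n)=n$ and $|\Delta(v_n)|\le2\rho$. A \emph{filling} of a gap of length $n$ is a sequence in $\calA$ with sum $v_n$ and width at most $r/3$.

Now let $r'\le\rho$, and let $\calA'$ be an alphabet for $r'$. For $a'\in\calA'$, both $0$ and $\ell(a')$ are visits of the orbit of $0$ to $Y$, so $[0,\ell(a'))$ is a union of gaps of this orbit. The partial sums of the corresponding $v_n$ have displacement at most $\rho$, and the last one is $a'$. Hence \emph{any} choice of fillings for these gaps concatenates to a sequence $\pi(a')$ with sum $a'$ and width at most $\rho+r/3\le r/2$. In this way every choice of fillings defines a refinement.

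The first kind of refinement makes $x$ nearly a function of $\omega$.

\begin{lem}\label{l.coinc}
For every $k\in\N$, every stage $(r,N,\calA,W)$ has a refinement with $N'\ge k$ and the following properties.

{\rm(i)} The words $W'(a')$ have a common prefix of length $k$.

{\rm(ii)} Every ordered pair from $\calA$ appears consecutively at least $\ell(a')/(10q^2N)$ times in $\pi(a')$.

{\rm(iii)} For $\omega$ outside a set of measure $1/k$, all $x$ with $(x,\omega)\in Z'$ have the same entry $x_0$.
\end{lem}

\begin{proof}
For each gap length $n$, fix one filling $\pi_n$ by applying Lemma~\ref{l.alphabet}(ii) to $v_n$. For $\omega\in\TT^d$, define $y(\omega)\in\{0,1\}^\Z$ by writing $W(\pi_n)$ on every gap of length $n$ of the orbit of $\omega$. Then $y(\omega+\alpha)=Sy(\omega)$, and $y(\omega)_0$ depends only on which of the points $\omega+j\alpha$, $|j|\le D'$, belong to $Y$.

Take $r'\le\rho$ small and $N'\ge k$ large, and use the fillings $\pi_n$. Then $W'(a')=y(0)|_{[0,\ell(a'))}$, and (i) and (ii) hold. Let $(x,\omega)\in Z'$ and $t_i\le0<t_{i+1}$. Then
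$$
x_0=y(0)_{-t_i}=y(-t_i\alpha)_0,
$$
and $-t_i\alpha$ is within $r'$ of $\omega$. So $x_0=y(\omega)_0$ unless some $\omega+j\alpha$ with $|j|\le D'$ is within $r'$ of $\partial Y$. The measure of the set of such $\omega$ tends to zero with $r'$.
\end{proof}

The second kind of refinement makes spectra thin. A \emph{decoration} of a stage is a family $F=(F_a)_{a\in\calA}$ of strings $F_a\in\R^{\ell(a)}$, again extended to sequences by concatenation. Let $\mathscr{D}_k$ be the compact set of decorations whose entries lie in $[-k,k]$ and whose largest and smallest entries differ by at least $1/k$.

\begin{prop}\label{p.thin}
For every $k\in\N$, every stage has a refinement with the following property. If $F\in\mathscr{D}_k$ and $V$ is a two-sided concatenation of the strings $F(\pi(a'))$, $a'\in\calA'$, then $\sigma(H_V)$ is covered by finitely many intervals $I_i$ with $|I_i|\le1/k$ and $\sum_ih(|I_i|)\le1/k$.
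\end{prop}

\begin{proof}
\emph{Step 1: Exceptional energies.} For each $F\in\mathscr{D}_k$ there are $a,b\in\calA$ with $F_aF_b\neq F_bF_a$. Indeed, pairwise commuting strings are powers of a single string \cite[Section~1.3]{Lo}. Its length would divide every $\ell(a)$, and so it would equal $1$ because $\calA$ generates $\Lambda$. All entries of $F$ would then coincide.

Fix such a pair for each $F$. By Lemma~\ref{l.strings}, the transfer matrices of the strings that $F$ assigns to the four sequences
\begin{equation}\label{e.options}
abab,\qquad abba,\qquad baab,\qquad baba
\end{equation}
are spreading for all $E$ outside a set $\mathcal{N}(F)$ of at most $48N$ points. Choose $0<\eta<1/(2k)$ with $48Nh(2\eta)\le1/(2k)$, and define the compact set
$$
\mathcal{K}(F)=\{E\in[-k-2,k+2]:\dist(E,\mathcal{N}(F))\ge\eta\}.
$$

\emph{Step 2: Growth near one parameter.} Fix $\theta=(F,E)$ with $E\in\mathcal{K}(F)$, and let $a,b$ be the pair attached to $F$. For each gap length $n$, the vector $v_n-2(a+b)$ has length at least $D$ and displacement at most $r/8$. Fix a sequence with this sum by Lemma~\ref{l.alphabet}(ii). Placing any of the sequences \eqref{e.options} in front of it gives a filling, so we have four fillings for each gap.

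Let $m=m(\theta)$ come from Lemma~\ref{l.spread} with $\Gamma=4$. Given any run of $\nu m$ consecutive gaps, start with a non-zero vector and choose among the four fillings, $m$ gaps at a time. By that lemma we can do this so that, at the parameter $\theta$, each group of $m$ gaps expands the current vector by a factor of at least $4$. As functions of the decoration and the energy, the transfer matrices across such groups belong to a finite list of polynomial maps, and the list does not depend on the run. By Lemma~\ref{l.stable}, $\theta$ therefore has an open neighborhood $\mathcal{U}(\theta)$, independent of $\nu$ and of the run, on which the transfer matrix across the whole run has norm at least $2^\nu$.

\emph{Step 3: Growth at all parameters.} For $F^*\in\mathscr{D}_k$, finitely many of the sets $\mathcal{U}(\theta)$ cover $\{F^*\}\times\mathcal{K}(F^*)$. They also cover $\{F\}\times\mathcal{K}(F^*)$ for all $F$ near $F^*$. Since $\mathscr{D}_k$ is compact, there are $\theta_1,\dots,\theta_J$ such that for every $F\in\mathscr{D}_k$ there is $F^*\in\mathscr{D}_k$ with
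$$
\{F\}\times\mathcal{K}(F^*)\subseteq\mathcal{U}(\theta_1)\cup\dots\cup\mathcal{U}(\theta_J).
$$

Put $r'=\rho$ and let $N'$ be large. Each interval $[0,\ell(a'))$ contains at least $N'/D'$ gaps. Select in it $J$ disjoint runs, the $j$-th consisting of $\nu m(\theta_j)$ gaps, where $\nu=\lfloor N'/(JD'\max_jm(\theta_j))\rfloor$. Fill the $j$-th run as in Step~2 for $\theta_j$, and fill all other gaps arbitrarily. This defines the refinement. There is $c>0$, independent of $N'$, such that the following holds for all large $N'$: for $F\in\mathscr{D}_k$ and $E\in\mathcal{K}(F^*)$, each $F(\pi(a'))$ has a substring whose transfer matrix has norm at least $e^{3cN'}$.

\emph{Step 4: The cover.} Let $V$ be as in the statement, with the strings occupying the intervals $[t_i,t_{i+1})$. Note that $\sigma(H_V)\subseteq[-k-2,k+2]$. Let $E\in\mathcal{K}(F^*)$ belong to the dense subset from Lemma~\ref{l.basic}(a), and take $u$ and $n_0$ from there with $L=4N'$. Say $n_0\in[t_i,t_{i+1})$.

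For large $N'$, Lemma~\ref{l.basic}(c) yields $p\in[t_{i-1},t_i]$ and $p'\in[t_{i+1},t_{i+2}]$ with $\|U(p)\|,\|U(p')\|\le2e^{-cN'}<1$. In particular $p<n_0<p'$, so that $\|u\chi_{[p,p')}\|\ge1$. By Lemma~\ref{l.basic}(b), $E$ is within $4e^{-cN'}$ of an eigenvalue of $H_{V,[t_{i-1},t_{i+2})}$. For given $F$ there are at most $q^3$ such matrices, each of size at most $6N'$.

Passing to the closure, we see that $\sigma(H_V)$ is covered by $48N$ closed intervals of length $2\eta$ together with $6q^3N'$ closed intervals of length $8e^{-cN'}$. Finally, take $N'=\lceil c^{-1}\log(8/t)\rceil$ with $t$ small. The intervals of the second family then have length at most $t$. By \eqref{e.gauge}, there are arbitrarily small $t$ with $6q^3N'h(t)\le1/(2k)$.
\end{proof}

\section{Proofs of Theorems~\ref{t.main} and~\ref{t.coding}}\label{s.proof}

\begin{proof}[Proof of Theorem~\ref{t.coding}]
We define stages $(r_j,N_j,\calA_j,W_j)$ with attached sets $Z_j$. At stage $0$, take $r_0=1/10$ and $W_0(a)=10^{\ell(a)-1}$, a one followed by zeros. For $k\ge1$, obtain stage $2k-1$ from stage $2k-2$ by Lemma~\ref{l.coinc}, and stage $2k$ from stage $2k-1$ by Proposition~\ref{p.thin}, both with parameter $k$. Note that $N_j\to\infty$.

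The set $Z=\bigcap_jZ_j$ is non-empty, compact and invariant, so it projects onto $\TT^d$. Let $X$ be its projection to $\{0,1\}^\Z$.

\emph{Minimality and the Boshernitzan criterion.} Let $j$ be even, and let $u\in L(X)$ have length at most $N_j$. Then $u$ occurs in $W_j(a)W_j(b)$ for some $a,b\in\calA_j$. By Lemma~\ref{l.coinc}(ii), it occurs at least $\ell(a')/(10q^2N_j)$ times in each word $W_{j+1}(a')$. Every element of $X$ is a concatenation of these words. Hence $X$ is minimal, and every invariant probability measure gives the cylinder set of $u$ mass at least $1/(10q^2N_j)$. This is the Boshernitzan criterion along the even-indexed $N_j$.

\emph{The partition.} For $i\in\{0,1\}$, let $O_i$ be the set of $\omega$ such that $x_0=i$ whenever $(x,\omega)\in Z$. These sets are open and disjoint, and their union has full measure by Lemma~\ref{l.coinc}(iii). Put $\calF_i=\overline{O_i}$. Then $\calF_0\cup\calF_1=\TT^d$, and the sets $\calF_0\cap\calF_1$, $\partial\calF_0$, $\partial\calF_1$ all lie in the null set $\TT^d\setminus(O_0\cup O_1)$.

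The set $\mathcal{G}=\bigcap_{n\in\Z}R_\alpha^{-n}(O_0\cup O_1)$ has full measure. Each $\omega\in\mathcal{G}$ has exactly one $x(\omega)$ with $(x(\omega),\omega)\in Z$, and $x(\omega)_n=i$ precisely when $\omega+n\alpha\in O_i$. If $\calF_u^\circ\ne\emptyset$, then this open set contains some $\omega\in\mathcal{G}$, and $u$ occurs in $x(\omega)$. Conversely, if $u\in L(X)$, then by minimality $u$ occurs in $x(\omega)$ for any $\omega\in\mathcal{G}$, so $\calF_u^\circ\neq\emptyset$. Thus $L(X)=\{u:\calF_u^\circ\ne\emptyset\}$. In particular, $O_1\neq\emptyset$.

By the choice of $W_0$, the set $\calF_1$ lies in $\{\|\omega\|\le1/10\}$. We claim that $(O_1+t)\cap O_0\ne\emptyset$ for every $t\in\TT^d\setminus\{0\}$. Otherwise $\calF_1+t\subseteq\calF_1$, so that $\|nt\|\le1/5$ for all $n\ge1$, which forces $t=0$. By minimality of $R_\alpha$, any two points $\omega\ne\omega'$ therefore admit $n\ge0$ with $\omega+n\alpha\in O_1$ and $\omega'+n\alpha\in O_0$. This is an open condition on the pair, and it prevents the two points from lying in the same set $\overline{\calF^\circ_u}$ when $|u|>n$. By compactness,
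\begin{equation}\label{e.diam}
\max_{u\in L(X),\,|u|=n}\operatorname{diam}\overline{\calF^\circ_u}\to0\qquad(n\to\infty).
\end{equation}
So $X$ is a natural coding.

\emph{The spectrum.} Let $f$ be locally constant and non-constant. Composing with a power of $S$, we may assume that $f(x)=\varphi(x_0\cdots x_R)$ for some $R$ and some $\varphi:\{0,1\}^{R+1}\to\R$. Let $k\geq R$ be so large that $|\varphi|\le k$ and $\max f-\min f\ge1/k$.

The words of stage $2k-1$ share a prefix $v$ of length $R$. For $a\in\calA_{2k-1}$, let $F_a$ list the values of $\varphi$ on the $\ell(a)$ consecutive subwords of length $R+1$ of $W_{2k-1}(a)v$. Each $x\in X$ is a concatenation of the words $W_{2k-1}(\pi(a'))$, $a'\in\calA_{2k}$, and $V_x$ is the corresponding concatenation of the strings $F(\pi(a'))$. In particular, every value of $f$ is an entry of $F$, so $F\in\mathscr{D}_k$. Proposition~\ref{p.thin} now covers $\Sigma_{X,f}$ by intervals with $|I_i|\le1/k$ and $\sum h(|I_i|)\le1/k$. Letting $k\to\infty$ gives $\calH^h(\Sigma_{X,f})=0$.
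\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
(a) Replacing $h(t)$ by $\max\{h(t),(\log(1/t))^{-2}\}$ preserves \eqref{e.gauge}, and it ensures that $\calH^h$-null sets have Hausdorff dimension zero. Let $X$ be the coding constructed above for this gauge.

Let $\phi\in C(\TT^d)$ and $\varepsilon>0$. By \eqref{e.diam}, there is $n$ such that $\phi$ varies by less than $\varepsilon$ on $\calF_u^\circ$ for each $u\in L(X)$ of length $n$. Let $f(x)$ be the value of $\phi$ at a chosen point of $\calF^\circ_{x_0\cdots x_{n-1}}$. If $f$ happens to be constant, add $\varepsilon x_0$ to it. The sets $\calF_u^\circ$ with $|u|=n$ are open and disjoint, and their union has full measure. Define $g$ on $\calF_u^\circ$ to be the value of $f$ on the cylinder set of $u$, and put $g=0$ elsewhere.

Then $g$ is elementary and $\|g-\phi\|_\infty\le2\varepsilon$. For $\omega\in\mathcal{G}$ we have $g(\omega+m\alpha)=f(S^mx(\omega))$ for all $m$. Hence $\Sigma_{\alpha,\lambda g}=\Sigma_{X,\lambda f}$, which is $\calH^h$-null for every $\lambda\ne0$. Being compact, of dimension zero, and without isolated points, it is a Cantor set.

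(b) The density of states measure is a probability measure supported on $\Sigma_{\alpha,g}$. By \cite{CS}, it gives every interval $I$ with $|I|<1/2$ mass at most $C/\log(1/|I|)$. If \eqref{e.gauge} fails, this mass is at most $C'h(|I|)$ for all short $I$. So $\calH^h(\Sigma_{\alpha,g})\ge1/C'$.
\end{proof}

\section{Arbitrary Bounded Potentials}\label{s.generic}

For a general potential, the number of different finite boxes grows exponentially with their size, so the count in Step~4 above is useless. We will instead move the eigenvalues of all boxes close to a fixed family of grids.

An \emph{$M$-frame} is a two-sided infinite subset of $\Z$ whose consecutive elements are between $M$ and $2M$ apart. We say that $V'$ arises from $V$ and a frame by a \emph{local rule} if $V'(n)$ is a function, independent of $n$, of what $V$ and the frame look like within a fixed distance of $n$.

\begin{prop}\label{p.general}
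Let $K,\delta>0$ and $0<\varepsilon\le1/2$. There are $M\in\N$, a compact set $\mathcal{S}\subset\R$ with $\Leb(\mathcal{S})<\delta$, and a local rule that assigns to each $V$ with $\|V\|_\infty\le K$ and each $M$-frame a potential $V'$ with
$$
\|V'-V\|_\infty\le2\varepsilon\qquad\text{and}\qquad\sigma(H_{V'})\subseteq\mathcal{S}.
$$
\end{prop}

\begin{proof}
All spectra below lie in $\mathcal{J}=[-K-3,K+3]$. Let $N$ be large in terms of $K,\varepsilon,\delta$, and put $L=\lceil\sqrt N\rceil$ and $M=2LN$. Cut each interval between consecutive frame points into at least $2L$ \emph{blocks} with lengths in $[N,2N]$. Denote the blocks, in order, by $B_i=[t_i,t_{i+1})$, and set
$$
Q_i=\bigcup_{|j-i|\le1}B_j,\qquad G_i=\bigcup_{|j-i|\le2}B_j,\qquad\Lambda_i=\bigcup_{|j-i|\le L}B_j.
$$
For $p\le2L$, we can split the blocks between consecutive frame points into groups of $p$ to $2p-1$ adjacent blocks and color each block by its position in its group. This \emph{$p$-coloring} has fewer than $2p$ colors, and distinct indices of equal color differ by at least $p$.

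The construction has finitely many rounds, and each choice in it depends only on a window of bounded size. Making each choice a fixed function of the pattern in that window gives a local rule. For a solution $u$, let $m_i$ and $M_i$ be the minimum and maximum of $\|U(n)\|$ over $t_i\le n\le t_{i+1}$.

\emph{Step 1: Growth in every block.} Adding $e_1,e_2\in\{0,\varepsilon\}$ to the potential at two adjacent sites changes their transfer matrix from $A(s_2)A(s_1)$ to
$$
A(s_2)\begin{pmatrix}1&0\\e_2&1\end{pmatrix}\begin{pmatrix}1&-e_1\\0&1\end{pmatrix}A(s_1).
$$
The four possible middle products are spreading, since the two non-trivial shears have no common eigenvector. Apply Lemma~\ref{l.spread} with $\Gamma=4(2K+4)$, which makes up for the very first factor $A(s_1)$. We obtain $m=m(K,\varepsilon)$ such that, at any one energy $E\in\mathcal{J}$, any given vector can be expanded by a factor of $4$ through such a modification on $2m$ consecutive sites.

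Repeating this on $2m\nu$ consecutive sites and using Lemma~\ref{l.stable}, we get a transfer matrix of norm at least $2^\nu$. The bound persists if the energy and the potential are each changed by at most $\varepsilon_1=\varepsilon_1(K,\varepsilon)\in(0,\varepsilon]$. Fix a finite $\varepsilon_1$-dense subset of $\mathcal{J}$, and devote an equal share of every block to each of its points.

This yields $V_1$ with $\|V_1-V\|_\infty\le\varepsilon$ and $c=c(K,\varepsilon)>0$ with the following property. For all potentials within $\varepsilon_1$ of $V_1$ and all $E\in\mathcal{J}$, every block contains a transfer matrix of norm at least $e^{3cN}$. By Lemma~\ref{l.basic}(c), the corresponding solutions obey
\begin{equation}\label{e.dip}
m_i\le e^{-cN}M_i\qquad\text{for all }i.
\end{equation}

\emph{Step 2: Removing resonances.} Use the $2L$-coloring and put $\gamma_t=N^{-4t}$. In round $t=1,\dots,4L$, for every $i$ of color $t$, add a constant $s_i\in[0,\gamma_t]$ to the potential on $Q_i$. The boxes $Q_j\cap\Lambda_i$ with $3\le|j-i|\le L$ are not touched in this round. We choose $s_i$ so that the spectrum on $Q_i$ ends up at distance at least $N\gamma_{t+1}$ from the spectra on all these boxes. This is possible, since at most $72N^2L$ pairs of eigenvalues are involved, and they exclude a set of $s_i$ of measure at most $144LN^{-1}\gamma_t<\gamma_t$. All later rounds together move any eigenvalue by at most $2\gamma_{t+1}$.

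Call the result $V_2$, and put $\gamma=\gamma_{4L+1}$ and $\sigma_i=\sigma(H_{V_2,Q_i})$. Note that $\log(1/\gamma)=O(\sqrt N\log N)$. Say that $\tilde V$ is \emph{admissible} if $\|\tilde V-V_2\|_\infty\le\gamma$. Admissible potentials are within $\varepsilon_1$ of $V_1$, and they satisfy
\begin{equation}\label{e.nonres}
\dist(E,\sigma_i)\le5\gamma\ \Longrightarrow\ \dist\bigl(E,\sigma(H_{\tilde V,Q_j\cap\Lambda_i})\bigr)\ge\gamma\quad\text{for }3\le|j-i|\le L.
\end{equation}

\emph{Step 3: Localization.} Let $\tilde V$ be admissible, and let $u$ be a solution at an energy $E\in\mathcal{J}$. Apply Lemma~\ref{l.basic}(b) with $I=Q_j$ and with $p,p'$ the points where $m_{j-1}$ and $m_{j+1}$ are attained. If $\dist(E,\sigma(H_{\tilde V,Q_j}))\ge\gamma$, this gives $M_j\le\gamma^{-1}(m_{j-1}+m_{j+1})$. Together with \eqref{e.dip}, we obtain
\begin{equation}\label{e.sub}
M_j\le e^{-cN/2}\max\{M_{j-1},M_{j+1}\}.
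\end{equation}

Let $\lambda_{i,k}(\tilde V)$ be the $k$-th smallest eigenvalue of $H_{\tilde V,\Lambda_i}$. These eigenvalues are simple. Define
$$
\mathcal{I}_i=\{k:\dist(\lambda_{i,k}(V_2),\sigma_i)\le4\gamma\}.
$$
We claim that the following hold for every admissible $\tilde V$.

(A) For $k\in\mathcal{I}_i$, the normalized eigenvector $\psi$ for $\lambda_{i,k}(\tilde V)$ obeys $\|\psi\chi_{\Lambda_i\setminus G_i}\|^2\le e^{-cN/2}$. Moreover, $\#\mathcal{I}_i\le20N$.

(B) Every $E$ in a dense subset of $\sigma(H_{\tilde V})$ is within $e^{-cNL/5}$ of $\lambda_{i,k}(\tilde V)$ for some $i\in\Z$ and $k\in\mathcal{I}_i$.

To prove (A), extend $\psi$ to a solution, so that $M_j\le1$ for $|j-i|\le L$. The eigenvalue is within $5\gamma$ of $\sigma_i$. Hence \eqref{e.nonres} and \eqref{e.sub} give $M_j\le e^{-cN/2}$ for $3\le|j-i|<L$. The same bound holds for $|j-i|=L$: use the box $Q_j\cap\Lambda_i$ and cut $\psi$ off on the inner side only, since the Dirichlet condition leaves no error on the outer side. Summing over the at most $4NL$ sites in question gives the first assertion. The second follows because orthonormal vectors have total weight at most $\#G_i\le10N$ on $G_i$.

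To prove (B), take $u$ and $n_0$ from Lemma~\ref{l.basic}(a), with $\|U\|\le2$ within distance $2N(L+2)$ of $n_0$. Say $n_0\in B_i$. Then \eqref{e.sub} fails for $j=i$, so $\dist(E,\sigma_i)\le2\gamma$. By \eqref{e.nonres}, inequality \eqref{e.sub} holds for $3\le|j-i|<L$. Iterating it gives
$$
M_j\le2e^{-cN(L/2-3)/2}\qquad\text{for }j=i\pm\lfloor L/2\rfloor.
$$
Cutting $u$ off in these two blocks, we find from Lemma~\ref{l.basic}(b) that $E$ is within $e^{-cNL/5}<\gamma$ of some $\lambda_{i,k}(\tilde V)$. Then $\lambda_{i,k}(V_2)$ is within $4\gamma$ of $\sigma_i$, so $k\in\mathcal{I}_i$.

\emph{Step 4: Moving eigenvalues to grids.} Use the $5$-coloring, so that the sets $G_i$ of any one color are disjoint. There are $180N$ pairs consisting of one of the nine colors and a number $l\in\{1,\dots,20N\}$. Enumerate them by $t=1,\dots,180N$, and put $\delta_t=\gamma N^{-2t}$.

Start from $V_2$. In round $t$, let $\tilde V$ be the current potential, and consider all $i$ of the given color with $\#\mathcal{I}_i\ge l$. For each of them, let $k$ be the $l$-th element of $\mathcal{I}_i$, choose $s_i\in[0,\delta_t)$ with
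$$
\lambda_{i,k}(\tilde V)+s_i\in\delta_t\Z,
$$
and add $s_i$ to the potential on $G_i$. Let $V'$ be the final potential. Since $\sum_t\delta_t\le\gamma$, all potentials that occur are admissible, and so are their convex combinations. In particular, $\|V'-V\|_\infty\le2\varepsilon$.

The perturbation in round $t$ takes values in $[0,\delta_t)$ and equals $s_i$ on $G_i$. Switch it on linearly. By first-order perturbation theory and (A), the eigenvalue $\lambda_{i,k}$ moves by $s_i$, up to an error of at most $e^{-cN/2}\delta_t\le\delta_{t+1}$. The later rounds move it by at most $2\delta_{t+1}$. So for all $i$ and all $k\in\mathcal{I}_i$, there is $t$ with $\dist(\lambda_{i,k}(V'),\delta_t\Z)\le3\delta_{t+1}$.

Now $\log(1/\delta_{180N+1})=O(N\log N)$, while $NL\ge N^{3/2}$. Thus $e^{-cNL/5}\le\delta_{t+1}$ for all $t\le 180N$, and (B) shows that $\sigma(H_{V'})$ lies in the compact set
$$
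\mathcal{S}=\bigcup_{t=1}^{180N}\{E\in\mathcal{J}:\dist(E,\delta_t\Z)\le4N^{-2}\delta_t\}.
$$
This set does not depend on $V$ or the frame, and its measure is $O(1/N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.generic}]
A perturbation of norm $\varepsilon$ keeps the spectrum in the closed $\varepsilon$-neighborhood of the original one. So in each of the three settings, the condition that the spectrum have measure less than $\delta$ is open. By Baire's theorem, it suffices to show that it is dense for each $\delta>0$.

For (a), apply Proposition~\ref{p.general} with the frame $M\Z$.

For (b), first approximate $g$ uniformly by a measurable function with finite range. Rokhlin's lemma gives a set of positive measure whose return times are at least $M$. By ergodicity, almost every orbit visits it infinitely often in both time directions. Subdividing long excursions, we obtain an $M$-frame that depends measurably and equivariantly on $\omega$. The local rule encounters only finitely many patterns, so its output has the form $g'(\tau^n\omega)$ with $g'$ measurable. The spectrum associated with $g'$ lies in $\mathcal{S}$.

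For (c), approximate $g$ by a locally constant function. A sufficiently small non-empty clopen set has return times that are bounded and at least $M$. The same construction then produces a locally constant $g'$.
\end{proof}

\section{A Discussion of Continuous Sampling Functions}\label{s.disc}

It remains open whether $\Sigma_{\alpha,g}$ has zero measure for generic $g\in C(\TT^d)$, even when $d=1$; compare \cite{ADZ,AD}. Theorem~\ref{t.generic}(c) gives a positive answer when the torus is replaced by a Cantor set. Its proof does not carry over to a connected space, because the choice of a grid point in Step~4 is discontinuous.

The weaker statement about the density of states does follow. Avila, Damanik and Zhang \cite{ADZ} proved that for $d=1$ this measure is singular for generic continuous $g$. Combining their strategy of approximation by step functions with Theorem~\ref{t.main} gives more, in every dimension.

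\begin{cor}
Let $\alpha\in\TT^d$ be minimal and let $h$ obey \eqref{e.gauge}. For generic $g\in C(\TT^d)$, the density of states measure $\nu_g$ is carried by a set of zero $\calH^h$-measure.
\end{cor}

\begin{proof}
Let $\mathcal{O}_k$ consist of those $g\in C(\TT^d)$ for which $\nu_g(O)>1-2^{-k}$ for some finite union $O$ of open intervals $I_i$ with $|I_i|<1/k$ and $\sum h(|I_i|)<1/k$. The moments of $\nu_g$ are integrals of polynomials in translates of $g$. Hence $\nu_g$ is weakly continuous under uniformly bounded $L^1$-convergence, and in particular $\mathcal{O}_k$ is open.

Given $\phi\in C(\TT^d)$ and $\varepsilon>0$, Theorem~\ref{t.main} provides an elementary $g$ with $\|g-\phi\|_\infty\le\varepsilon$ whose spectrum lies in such a set $O$. This $g$ is an $L^1$-limit of continuous functions within $\varepsilon$ of $\phi$, and these eventually belong to $\mathcal{O}_k$. So $\mathcal{O}_k$ is dense.

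If $g\in\bigcap_k\mathcal{O}_k$, with corresponding sets $O_k$, then $\bigcup_n\bigcap_{k\ge n}O_k$ has full $\nu_g$-measure and zero $\calH^h$-measure.
\end{proof}

\end{document}
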